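\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\cycl{\mathbf c}
\def\decy{\mathbf d}
\def\bQ{\mathbf Q}
\def\Inv{\operatorname{Inv}}
\def\br#1{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}
\title[A linear bound for cycling]
{A linear bound on the number of cyclings needed to raise the infimum of a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birman, Ko and Lee proved that, in the Artin presentation of $B_n$, an infimum
which is not maximal in its conjugacy class increases after at most
$(n^2-n)/2-1$ cyclings. They left the true order of growth open. We prove that
$3n-4$ cyclings always suffice, and likewise for decycling and the supremum.
This saves a factor of order $n$ in their algorithm for the infimum, supremum and
geodesic length of a conjugacy class. We also construct braids which need
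$\frac94n-O(\sqrt n)$ cyclings, where the earlier examples needed $2n-7$.
The optimal bound is therefore linear in $n$, but it is not $2n+O(1)$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $B_n$, $n\ge3$, be the braid group, with the Artin generators
$\sigma_1,\dots,\sigma_{n-1}$. The solutions to the conjugacy problem which
descend from the work of Garside \cite{Garside} begin with the following task:
\begin{quote}
Given $W\in B_n$, find a conjugate of $W$ whose infimum is as large as possible
and whose supremum is as small as possible.
\end{quote}
Elrifai and Morton \cite{EM} showed that this can be done by repeating two
operations, {\em cycling} and {\em decycling}. To know when to stop, one needs
the least number $M(n)$ of cyclings which is certain to raise a non-maximal
infimum.

Birman, Ko and Lee \cite{BKL} proved that $M(n)\le (n^2-n)/2-1$. For the band
generators they obtained the bound $n-2$ and showed it to be sharp. For the Artin
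generators their best examples need $2n-7$ cyclings, with $n$ odd, and so it was
left undecided whether $M(n)$ is linear, quadratic or in between. The quadratic
bound is the one used in later work, for example \cite{BGG,CGS}, and we know of
no improvement to either estimate.

In this paper we prove that
$$\tfrac94\,n-O(\sqrt n)\ \le\ M(n)\ \le\ 3n-4 .$$
The argument of \cite{BKL} attaches to the successive cyclings a strictly
monotone chain of permutation braids, and such a chain can have quadratic length.
We attach to them a sequence of arcs joining $n$ points in the plane. Apart from
at most $n$ exceptions these arcs do not cross, and Euler's formula then
limits their number.

Several of our tools come from earlier work. The iteration in
Lemma~\ref{lem:red} is a form of the computation of minimal simple conjugators
by Franco and Gonz\'alez-Meneses \cite{FG}. For the description of repeated
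cycling by greatest common divisors, compare \cite{BGG}. Our arcs are those used
by Reading \cite{Reading} for the join-irreducible permutations, and our rules
for moving them are related to Wiest's way of reading inf and sup from a curve
diagram \cite{Wiest}. Lemma~\ref{lem:nest}(c) is modeled on the periodicity
theorem of Fine and Wilf \cite{FW}. The tokens of \S\ref{sec:ex} are close to
Krammer's action of positive braids on sets of pairs \cite{Krammer}.

The paper is organized as follows. Background and precise statements are in
\S\ref{sec:results}. The upper bound and its corollary are proved in
\S\ref{sec:proof}, and the examples are constructed in \S\ref{sec:ex}. We do not
determine $M(n)$ exactly, and \S\ref{sec:open} records what is left open.

\section{{\bf Statement of Results}}
\label{sec:results}

We first fix notation. The facts quoted in 2.1--2.4 are standard; see
\cite{EM}, \cite[Chapter 9]{Thurston} and \cite{BGG}.

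\begin{enumerate}
\item[2.1] Write $V\le W$ if $V^{-1}W$ is a positive braid. This is a lattice
order on $B_n$, with meet $\wedge$ and join $\vee$. It is preserved by left
multiplication, and by right multiplication by the half-twist $\Delta$. The
identity is $e$, and $\tau$ is conjugation by $\Delta$, so that
$\tau(\sigma_i)=\sigma_{n-i}$. For positive $P,X$ put
$P\backslash X=P^{-1}(P\vee X)$. This is the least positive $Y$ with $X\le PY$.
Hence $X\mapsto P\backslash X$ preserves joins, and
$(PP')\backslash X=P'\backslash(P\backslash X)$.

\smallskip
\item[2.2] Let $\bQ=\{X: e\le X\le\Delta\}$ be the set of permutation braids. For
$X\in\bQ$ let $\Inv(X)$ be the set of pairs $(v,w)$, $v<w$, such that the strands
starting at $v$ and $w$ cross. The order on $\bQ$ is inclusion of these sets, and
$\Inv(X\vee Y)$ is the transitive closure of $\Inv(X)\cup\Inv(Y)$. So
$\Inv(\sigma_i\backslash X)$ is obtained from $\Inv(X)$ by adjoining $(i,i+1)$,
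taking the transitive closure, deleting $(i,i+1)$, and interchanging $i$ and
$i+1$.

\smallskip
\item[2.3] Each braid has a left-greedy normal form $W=\Delta^uA_1\cdots A_k$
with $A_i\in\bQ\setminus\{e,\Delta\}$, in which
$A_1=\Delta\wedge\Delta^{-u}W$. Put $\inf(W)=u$ and $\sup(W)=u+k$. The largest
infimum and the smallest supremum in the conjugacy class $[W]$ are denoted
$\inf([W])$ and $\sup([W])$.

\smallskip
\item[2.4] The cycling and decycling of $W$ are
$$\cycl(W)=\Delta^uA_2\cdots A_k\tau^{u}(A_1),\qquad
\decy(W)=\Delta^u\tau^u(A_k)A_1\cdots A_{k-1},$$
both being $W$ if $k=0$. They commute with $\tau$, and neither lowers inf or
raises sup. Also $\inf(W^{-1})=-\sup(W)$ and
$\decy(W)^{-1}=\tau(\cycl(W^{-1}))$.

\smallskip
\item[2.5] Let $M(n)$ be the least $m$ such that $\inf(\cycl^m(W))>\inf(W)$ for
every $W\in B_n$ with $\inf(W)<\inf([W])$. By 2.4, the corresponding number for
decycling and sup is also $M(n)$.
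\end{enumerate}

\smallskip
We can now state the main theorem.

\begin{thm}\label{thm:upper}
Let $W\in B_n$. If $\inf(W)<\inf([W])$, then $\inf(\cycl^{3n-4}(W))>\inf(W)$.
If $\sup(W)>\sup([W])$, then $\sup(\decy^{3n-4}(W))<\sup(W)$.
\end{thm}

This is smaller than the bound of \cite{BKL} for every $n\ge7$. In the following
corollary, that bound would give $n^3$ in place of $n^2$.

\begin{cor}\label{cor:time}
Given a word $W$ of length $|W|$ in the Artin generators, one can compute
$\inf([W])$, $\sup([W])$, a conjugate realizing both, and the least length in the
generators $\bQ^{\pm1}$ of a conjugate of $W$, in time $O(|W|^2n^2\log n)$.
\end{cor}

In the other direction we have:

\begin{thm}\label{thm:lower}
Let $s,L\ge1$, with $L$ odd. If $n>(4s+2)(L+1)$, then $M(n)\ge(9s-1)L$.
Consequently $M(n)\ge\frac94n-O(\sqrt n)$.
\end{thm}

\section{{\bf Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:time}}}
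\label{sec:proof}

\noindent{\bf Proof of Theorem \ref{thm:upper}:} By 2.5 we need only consider
cycling. The proof has three stages. We first convert a braid which needs $m$
cyclings into a sequence of arcs $U_0,\dots,U_m$
(Lemmas \ref{lem:red} and \ref{lem:join}). Next we study how arcs can cross, and
count those which do not (Lemmas \ref{lem:move} and \ref{lem:euler}). This gives
$m-K\le2n-3$, where $U_K$ is the last arc to interfere with later ones. Finally
we prove that $K<n$ (Lemmas \ref{lem:back}--\ref{lem:K}).

Given a positive braid $P$, an integer $\varepsilon\in\{0,1\}$ and a generator
$\sigma_p$, define an increasing sequence in $\bQ$ by
\begin{equation}\label{eq:X}
X_0=\sigma_p,\qquad X_{k+1}=\sigma_p\vee\bigl(P\backslash\tau^\varepsilon(X_k)\bigr).
\end{equation}

\begin{lemm}\label{lem:red}
$M(n)$ is the largest $m$ such that $X_m\ne X_{m-1}$ for some $P,\varepsilon,p$.
\end{lemm}

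\begin{proof}
Let $u\le\inf(W)$. The map $\phi(Y)=WY\Delta^{-u-1}$ is a lattice automorphism. Put
$H_k=e\wedge\phi(e)\wedge\dots\wedge\phi^k(e)$ and $V_k=H_k^{-1}WH_k$. Then
$$H_{k+1}=H_k\wedge\phi(H_k)=H_k\,(\Delta\wedge V_k\Delta^{-u})\,\Delta^{-1}.$$
If $\inf(V_k)>u$, then $H_{k+1}=H_k$. If $\inf(V_k)=u$, then $H_{k+1}\neq H_k$ and
$V_{k+1}=\tau(\cycl(V_k))$. Thus $H_m\ne H_{m-1}$ if and only if
$\inf(\cycl^{m-1}(W))=u$.

Suppose that $W=C^{-1}\Delta^{u+1}PC$ with $C,P$ positive, and that
$\varepsilon\equiv u+1\pmod 2$. Put $\psi(Y)=\tau^\varepsilon(PY)$ and
$g(X)=P\backslash\tau^\varepsilon(X)$. Then
$CH_k=\bigwedge_{j\le k}\psi^j(C)$ and $X_k=\bigvee_{j\le k}g^j(\sigma_p)$. For
positive $X,Y$ the conditions $X\le\psi(Y)$ and $g(X)\le Y$ are equivalent, so
\begin{equation}\label{eq:adj}
\sigma_p\le CH_k\iff X_k\le C .
\end{equation}

If $X_m\ne X_{m-1}$, define $W$ by taking $C=X_{m-1}$ and $u=\varepsilon-1$. Then
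$\inf(W)\ge u$ because $C\in\bQ$, and $H_m\ne H_{m-1}$ by (\ref{eq:adj}). Since
$\inf([W])>u$, we get $M(n)\ge m$.

Conversely, suppose that $\inf(W)=u$ is first raised by the $m$-th cycling. Then
$\inf(V_m)>u$, so $W$ has the above form with $C=H_m^{-1}$. Since
$e=CH_m<CH_{m-1}$, we may choose $\sigma_p\le CH_{m-1}$, and (\ref{eq:adj}) gives
$X_m\ne X_{m-1}$.
\end{proof}

Fix $P,\varepsilon,p$ and $m$ with $X_m\ne X_{m-1}$. We must prove that $m\le3n-4$.

An {\em arc} $A$ is an interval $[a,b]$ of $\{1,\dots,n\}$, $a<b$, with a sign at
each of its points, the sign at $a$ being $+$ and that at $b$ being $-$. Let
$\br A\in\bQ$ be the braid whose inversions are the pairs $v<w$ in $[a,b]$ with
sign $+$ at $v$ and sign $-$ at $w$. We use the following terms.
\begin{itemize}
\item The {\em height} $h_A(w)$ is $0$ at $a$ and $b$. It is $-1$ at an interior
point of sign $+$, and $1$ at an interior point of sign $-$. We picture
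$1,\dots,n$ on the horizontal axis, and $A$ as the graph of $h_A$.
\item $A$ {\em crosses $B$ upward} if there are points $v<w$ of both intervals with
$h_A(v)<h_B(v)$ and $h_A(w)>h_B(w)$. Two arcs {\em cross} if one of them crosses
the other upward.
\item The {\em ends} of $A$ are $(a,\text{left})$ and $(b,\text{right})$. A left
end and a right end at the same point are {\em opposite}.
\item An arc $B$ is a {\em subarc} of $A$ if its interval lies in that of $A$ and
the signs agree. Then $\br B\le\br A$. It is an {\em inner} subarc if it contains
neither $a$ nor $b$. Two arcs {\em meet} if their intervals do.
\end{itemize}
If $B$ is a subarc of $A$, their heights differ only at the endpoints of $B$. So
$B$ never crosses $A$ upward, and $A$ crosses $B$ upward exactly when $B$ is inner.

We define three kinds of {\em move}, each replacing an arc by at most two
{\em successors}. The move $\sigma_i$ depends on the signs at $i,i+1$. Write
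$\circ$ for a point outside the arc.
\begin{itemize}
\item With ${\circ}{\circ}$, ${+}{+}$ or ${-}{-}$ the arc is unchanged.
\item ${\circ}{+}$ becomes ${+}{+}$, and ${-}{\circ}$ becomes ${-}{-}$.
\item ${+}{-}$ becomes ${-}{+}$, after which an initial $-$ and a final $+$ are
deleted. The arc $[i,i+1]$ has no successor.
\item With ${-}{+}$ the arc is {\em cut}: the word $\alpha{-}{+}\beta$ has the two
successors $\alpha{-}{-}$ and ${+}{+}\beta$, the displayed signs being at $i,i+1$.
\end{itemize}
The move $\tau$ rotates the picture by $\pi$, sending $w$ to $n+1-w$ and changing
all signs. The move $\kappa$ cuts the arc as above if it has ${-}{+}$ at $p,p+1$,
and otherwise leaves it alone. Each end of a successor {\em comes from} an end of
the original arc, except for the two new ends made by a cut.

\begin{lemm}\label{lem:join}
The join of the braids $\br{A'}$ over the successors $A'$ of $A$ is
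$\sigma_i\backslash\br A$ for the move $\sigma_i$, and $\tau(\br A)$ for the move
$\tau$. For the move $\kappa$, its join with $\sigma_p$ is $\sigma_p\vee\br A$.
\end{lemm}

\begin{proof}
The case of $\tau$ is clear. For the others we use 2.2. Adjoin $(i,i+1)$ to
$\Inv\br A$. If $i$ has sign $-$, transitivity supplies the pairs $(v,i+1)$ with
$v<i$ of sign $+$. If $i+1$ has sign $+$, it supplies the pairs $(i,w)$ with
$w>i+1$ of sign $-$. Nothing else is added. This gives the first three rules for
$\sigma_i$. In the case of a cut, the resulting set without $(i,i+1)$ is symmetric
in $i$ and $i+1$, and is the transitive closure of the inversions of the two
successors. This gives the fourth rule and the statement on $\kappa$.
\end{proof}

A {\em round} consists of the move $\tau$ if $\varepsilon=1$, then the letters of
a fixed positive word for $P$, then $\kappa$. Let $\ell$ be the number of moves in
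a round. By Lemma~\ref{lem:join}, $X_k$ is the join of $\br A$ over all arcs $A$
obtainable from $[p,p+1]$ in at most $k$ rounds. So there are arcs $U(t)$,
$0\le t\le m\ell$, each a successor of the one before, with $U(0)=[p,p+1]$ and
$\br{U(m\ell)}\not\le X_{m-1}$. Put $U_k=U(k\ell)$. Then $\br{U_k}\le X_k$. Also
$\br{U_k}\not\le X_{k-1}$ for $k\ge1$, since $\br{U_k}\le X_{k-1}$ would imply
$\br{U_{k+1}}\le X_k$. Therefore
\begin{equation}\label{eq:new}
\br{U_k}\not\le\br{U_0}\vee\dots\vee\br{U_{k-1}}\qquad(1\le k\le m).
\end{equation}
In particular the $U_k$ are distinct, and none is a subarc of an earlier one.

The next lemma says, among other things, that moves never create crossings.

\begin{lemm}\label{lem:move}
Let $A',B',C'$ be successors of $A,B,C$ under the same move. In {\rm(b)--(d)} assume
that the move is not $\kappa$.
\begin{enumerate}
\item[(a)] If $A'$ crosses $B'$ upward, then $A$ crosses $B$ upward.
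\item[(b)] If an end of $A'$ is opposite to an end of $B'$, then either these come
from opposite ends of $A$ and $B$, or $A$ and $B$ cross and neither is a subarc of
the other.
\item[(c)] If $B$ is a subarc of $A$, then $B'$ is a subarc of some successor of
$A$. If in addition $A'$ and $B'$ cross, then $B$ is not cut and $B'$ is an inner
subarc of $A'$.
\item[(d)] Let $B,C$ be subarcs of $A$, and $B',C'$ subarcs of $A'$. If $B'$ meets
$C'$, then $B$ meets $C$.
\end{enumerate}
\end{lemm}

\begin{proof}
Everything is clear for $\tau$. Consider $\sigma_i$, whose rules are symmetric under
rotation by $\pi$. Heights change only at $i$ and $i+1$. For an arc containing
$i-1$ and $i$, and its successor containing $i-1$, the heights at $i,i+1$ are:
$$\begin{array}{l|ccccccc}
\text{before}&(-1,-1)&(-1,0)&(-1,1)&(0,\circ)&(1,-1)&(1,0)&(1,1)\\
\text{after}&(-1,-1)&(0,\circ)&(1,-1)&(1,0)&(1,0)&(1,0)&(1,1)
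\end{array}$$
This map weakly preserves the lexicographic order. Moreover, a successor which
contains both $i$ and $i+1$ has heights there in the chain
\begin{equation}\label{eq:chain}
(-1,-1),\ (0,-1),\ (1,-1),\ (1,0),\ (1,1),
\end{equation}
which is nondecreasing in each coordinate.

(a) Choose $v<w$ exhibiting the crossing, with equal heights between them. By
(\ref{eq:chain}), $(v,w)\ne(i,i+1)$. If neither point is $i$ or $i+1$, the same
points serve for $A$ and $B$. Otherwise we may assume by symmetry that $v<i$ and
$w\in\{i,i+1\}$. Then $A'$ exceeds $B'$ lexicographically at $i,i+1$, so $A$
exceeds $B$, and $A$ crosses $B$ upward.

For $\kappa$ the only change in the table, with $i=p$, is from $(1,-1)$ to $(1,0)$,
so the same argument applies unless $(v,w)=(p,p+1)$. In that case $A$ was not cut,
and replacing $B'$ by $B$ can only raise the height at $p$ or lower it at $p+1$.

(b) By symmetry we need only consider the case where $A'$ ends and $B'$ starts at
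$i$. Then $A$ has heights $(-1,0)$. Either $B$ starts at $i+1$, or it has heights
$(0,-1)$ or $(1,-1)$. In the last two cases $A$ and $B$ cross and have different
signs at $i+1$.

(c) The first statement is read from the rules. Suppose that $A'$ and $B'$ cross. If
$B'$ lay in the other piece of a cut, their common points would be among $i,i+1$,
contrary to (\ref{eq:chain}). So $B'$ is a subarc of $A'$, and it is inner. If $B$
were cut, $B'$ would share its new end with $A'$.

(d) Suppose that $B$ lies strictly to the left of $C$. Their successors can meet
only if $B$ ends at $i$ and $C$ starts at $i+1$. But then $B'$ and $C'$ have
different signs at $i$.
\end{proof}

A {\em tripod} consists of three arcs $U_k,U_j,U_l$ with $k<j<l$, such that $U_k$
and $U_l$ have a common end which is opposite to an end of $U_j$. The point at
which these ends lie is its {\em center}.

\begin{lemm}\label{lem:euler}
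A subset of $\{U_0,\dots,U_m\}$ in which no two arcs cross has at most $3n-5$
members. If it also contains no tripod, it has at most $2n-3$ members.
\end{lemm}

\begin{proof}
Of two arcs in the subset which both contain $w$ and $w+1$, one is weakly below the
other at all common points. This is a total order, since it agrees with the
lexicographic order of the heights read from $w$ leftward and then from $w+1$
rightward. The order of two arcs does not depend on $w$. So the arcs can be drawn,
as graphs of functions with the prescribed signs, to form a plane graph on the
vertices $1,\dots,n$. If it has $f$ bounded faces, it has at most $n-1+f$ edges.

We mark some faces at each vertex $w$ with $1<w<n$. Call $w$ a {\em junction} if
some arc arrives at $w$ from the left and some arc leaves it to the right. If $w$ is
not a junction, the same face lies directly above and below it, and we mark that
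face. If $w$ is a junction at which all arriving arcs are earlier than all leaving
arcs, mark the face above $w$. If they are all later, mark the face below. Any
other junction is the center of a tripod, and there we mark both faces. This makes
at most $2(n-2)$ marks, and $n-2$ if there is no tripod. So it is enough to show that
every bounded face is marked.

Take a maximal vertical segment in an unmarked bounded face, and slide it to the
left and to the right until it shrinks to a vertex. No vertex ever appears in its
interior. It sweeps out a region between a lower path $A_1,\dots,A_q$ and an upper
path $B_1,\dots,B_r$, both listed from left to right. Since the face is unmarked,
$A_1$ is the latest of the $A_j$, and $B_r$ is the latest of the $B_j$.

Let $C$ be the arc which runs through the region from its leftmost to its rightmost
vertex. Then $B_r$ is a subarc of $C$. Each inversion of $\br C$ is divided by the
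junctions of the lower path into inversions of the $\br{A_j}$. Hence
$\br{B_r}\le\br C\le\bigvee\br{A_j}$, and by (\ref{eq:new}) $B_r$ is not later than
$A_1$. Symmetrically $A_1$ is not later than $B_r$. This is impossible, since
$A_1\ne B_r$.
\end{proof}

We return to the proof of Theorem \ref{thm:upper}. The arc $U_0$ crosses no $U_r$
upward, because after the move $\kappa$ no arc has heights $(1,-1)$ at $p,p+1$. If
also no $U_r$ crosses $U_0$ upward, then by Lemma~\ref{lem:move}(a) no two of the
$U_k$ cross, and Lemma~\ref{lem:euler} gives $m+1\le3n-5$. So {\em we assume from now
on that some $U_r$ crosses $U_0$ upward.}

\begin{lemm}\label{lem:back}
\begin{enumerate}
\item[(a)] The moves $\kappa$ have no effect on the sequence $U(t)$. Any $U_r$ which
shares an end with $U_0$ has $U_0$ as a subarc.
\item[(b)] If $U(t)$ and $U(t+r\ell)$ cross, where $r>0$, then $U(t')$ is an inner
subarc of $U(t'+r\ell)$ for all $t'\le t$, and no cut occurs up to time $t$.
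\item[(c)] For $t,r>0$, opposite ends of $U(t)$ and $U(t+r\ell)$ come from opposite
ends of $U(t-1)$ and $U(t+r\ell-1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $q$ be least such that $U_q$ crosses $U_0$ upward. It has heights $(-1,1)$ at
$p,p+1$, so $U(q\ell-1)=U_q$. If (a) fails, some $U(r\ell-1)$ has heights $(1,-1)$,
$(1,0)$ or $(0,-1)$ there, and $U(q\ell-1)$ crosses it upward. By
Lemma~\ref{lem:move}(a), either $r<q$ and $U_{q-r}$ crosses $U_0$ upward, or $r>q$
and $U_0$ crosses $U_{r-q}$ upward. Both are impossible.

In (b), the two arcs cross at all earlier times, by Lemma~\ref{lem:move}(a). At time
$0$ this means that $U_0$ is an inner subarc of $U_r$, and
Lemma~\ref{lem:move}(c) carries this forward. Part (c) follows from (b) and
Lemma~\ref{lem:move}(b).
\end{proof}

Let $K\ge0$ be the largest index such that $U_K$ crosses a later arc or is the
earliest arc of a tripod. Applying Lemma~\ref{lem:euler} to $U_{K+1},\dots,U_m$ gives
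\begin{equation}\label{eq:tail}
m-K\le 2n-3 .
\end{equation}
It remains to study $U_0,\dots,U_K$.

\begin{lemm}\label{lem:guard}
No cut occurs up to time $K\ell$. There is a $d$ with $0<d\le m-K$ such that $U(t)$
is a subarc of $U(t+d\ell)$ for all $t\le K\ell$, and such that for $k\le K$ each end
of $U_k$ either lies at an interior point of $U_{k+d}$ or is opposite to an end of a
later arc.
\end{lemm}

\begin{proof}
If $U_K$ crosses $U_{K+d}$, use Lemma~\ref{lem:back}(b). Otherwise there is a tripod
$U_K,U_j,U_{K+d}$. By Lemma~\ref{lem:back}(c), its three central ends come from ends
in the same relative position at all earlier times. By Lemma~\ref{lem:back}(a), $U_0$
is then a subarc of $U_d$. Since $U(t)$ and $U(t+d\ell)$ both inherit the common end
at every move, the first remains a subarc of the second. If $U(t)$ were cut, the two
would become equal and stay equal, contrary to $U_K\ne U_{K+d}$. As $U_k\ne U_{k+d}$,
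the other end of $U_k$ is interior to $U_{k+d}$.
\end{proof}

Let $D$ be the set of those $r\in\{1,\dots,K\}$ for which $U_0$ is a subarc of $U_r$.

\begin{lemm}\label{lem:nest}
\begin{enumerate}
\item[(a)] If $r\in D$ and $k+r\le K$, then $U_k$ is a proper subarc of $U_{k+r}$.
\item[(b)] If $k<l\le K$ and $U_k,U_l$ share an end, then $l-k\in D$.
\item[(c)] If $U_K$ shares one end with $U_{K-q}$ and the other with $U_{K-r}$, where
$q,r>0$, then $K<q+r$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:move}(c), as there are no cuts. For the rest,
note that $U_0$ is the word ${+}{-}$. So if $U_0$ and $U_r$ meet and are subarcs of
one arc, then $U_0$ is a subarc of $U_r$.

(b) If some $U_j$ with $j>k$ has the opposite end, then Lemma~\ref{lem:back}(c) shows
that $U_0$ and $U_{l-k}$ share an end, and Lemma~\ref{lem:back}(a) applies. Otherwise
the common end, say a left end at $v$, is interior to both $U_{k+d}$ and $U_{l+d}$.
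Let $w$ be the first point at which the heights of $U_k$ and $U_l$ differ. Call the
higher arc $A$ and the lower one $B$, and let $G$ be the arc $d$ rounds after $A$.
Then $h_G(v)<0=h_B(v)$ and $h_G(w)\ge h_A(w)>h_B(w)$, so $G$ crosses $B$ upward. By
Lemma~\ref{lem:back}(b), $B$ is a subarc of $G$. So is $A$, and hence $B$ is a subarc
of $A$. By (\ref{eq:new}), $B=U_k$ and $A=U_l$.

By Lemmas \ref{lem:back}(b) and \ref{lem:guard}, the ancestors of $A$ and $B$ are
subarcs of the ancestor of $G$ throughout the preceding $k$ rounds. By
Lemma~\ref{lem:move}(d), $U_0$ meets $U_{l-k}$. Both are subarcs of $U_{l-k+d}$, so
$l-k\in D$.

(c) By (b), $q,r\in D$. Suppose that $q+r\le K$. If $q<r$, then $U_0$ and $U_{r-q}$
are subarcs of $U_r$. After $q$ rounds without a cut they become $U_q$ and $U_r$,
which meet because both contain $U_0$. By Lemma~\ref{lem:move}(d), $U_0$ meets
$U_{r-q}$, so $r-q\in D$. Repeating this, we find that $g=\gcd(q,r)\in D$. By (a),
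$U_{K-g}$ is a proper subarc of $U_K$ which contains both $U_{K-q}$ and $U_{K-r}$.
This is absurd.
\end{proof}

\begin{lemm}\label{lem:K}
$K<n$.
\end{lemm}

\begin{proof}
We find $K+1$ distinct points. Name the ends of $U_k$, for $k\le K$, as $x_k$ and
$y_k$, so that $x_{k+1}$ comes from $x_k$ and $y_{k+1}$ from $y_k$. Two of these arcs
which share an end are nested, by Lemma~\ref{lem:nest}, so the moves treat that end
alike in both. Hence there is a well-defined partial map $\theta$ on ends with
$\theta x_k=x_{k+1}$ and $\theta y_k=y_{k+1}$ for $k<K$. It preserves the sides left
and right if $\varepsilon=0$, and interchanges them if $\varepsilon=1$. We use three
facts.
\begin{enumerate}
\item[(i)] No two of $U_0,\dots,U_K$ have the same endpoints.
\item[(ii)] If $\theta x$ and $\theta x'$ are opposite, then so are $x$ and $x'$.
\item[(iii)] Let $r\in D$ and $r+s\le K$. If an end $x$ of $U_0$ is opposite to an end
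of $U_s$, and $\theta^rx$ is opposite to an end of $U_{r+s}$, then $\theta^rx=x$.
\end{enumerate}
The first follows from Lemma~\ref{lem:nest}(a),(b), and the second from
Lemma~\ref{lem:back}(c). The third holds because $U_r$ contains $U_0$ and $U_{r+s}$
contains $U_s$. Call an end {\em periodic} if it lies on a cycle of $\theta$.

\smallskip
{\em Case 1: two periodic ends are opposite.} By (ii) their cycles $Z,Z'$ are opposite
term by term, and $\theta x\in Z\cup Z'$ implies $x\in Z\cup Z'$. So each of the
sequences $(x_k)$, $(y_k)$ either lies in $Z\cup Z'$ or avoids it. The ends in
$Z\cup Z'$ occupy some number $q$ of points, which $\theta$ permutes cyclically. If
both sequences lie in $Z\cup Z'$, then $K<q$ by (i).

Suppose that only $(y_k)$ does. Then $Z=Z'$, and $y_{k+q}$ is opposite to $y_k$. It is
enough to show that $x_q,\dots,x_K$ lie at distinct points. Suppose that $x_k$ and
$x_{k+s}$ lie at one point, with $k\ge q$ and $s>0$. If they are equal, then $s\in D$
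and (iii) gives $y_s=y_0$. Then $y_{k+s}=y_k$, contrary to (i). If they are opposite,
then by (ii) every end of $U_0,U_q,U_s,U_{q+s}$ is opposite to another such end. This
is false for the leftmost one.

\smallskip
In the remaining cases we assume that distinct periodic ends lie at distinct points.
We will twice use the following observation.
\begin{enumerate}
\item[(iv)] If one of the two sequences has no periodic term and the other has a
repeated term, then $K<n$.
\end{enumerate}
Say that no $x_k$ is periodic, so that the $x_k$ are distinct, and that
$y_K=y_{K-q}$ with $q>0$ least. Then $q\in D$. If two of $x_q,\dots,x_K$ were opposite,
(ii) and (iii) would give $x_q=x_0$. If one of them were opposite to an end on the cycle
of $y_K$, then by (ii) $x_0$ and $x_q$ would be opposite to the same end, and again
equal. So $x_q,\dots,x_K$ and the cycle occupy $K+1$ points.

\smallskip
{\em Case 2: the two sequences have no common term.} If neither has a repeated term,
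the right ends of $U_0,\dots,U_K$ are distinct. If exactly one has, use (iv). If both
have, they end in disjoint cycles of lengths $q$ and $r$, and $K<q+r\le n$ by
Lemma~\ref{lem:nest}(c).

\smallskip
{\em Case 3: they have a common term.} Exchanging the names if necessary, we have
$y_K=x_{K-r}$, and we take $r>0$ least. Then $r\in D$, and $\theta^r$ interchanges the
sides. Put $z_k=\theta^ky_0$ for $0\le k\le K+r$, so that $z_k=y_k$ for $k\le K$ and
$z_k=x_{k-r}$ for $k\ge K$.

No two of $z_r,\dots,z_{K+r}$ are opposite. Otherwise (ii) gives an $s\le K$ with $y_0$
opposite to $y_s$ and $y_r$ opposite to $z_{r+s}$. If $r+s\le K$, then (iii) gives
$y_r=y_0$, although their sides differ. If $r+s>K$, then $z_{r+s}=x_s$, so $U_0$ and
$U_r$ lie on different sides of $U_s$, although $U_r$ contains $U_0$.

So we are done if these $K+1$ ends are distinct. If they are not, $x_K$ lies on a cycle
of some length $q\ne r$, and $x_K=z_{K+r-q}$. If $q>r$, then $x_K=y_{K-(q-r)}$, and
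Lemma~\ref{lem:nest}(c) gives $K<q\le n$. If $q<r$, then $x_K=x_{K-q}$. By the choice
of $r$, the end $y_K$ is not on this cycle, though $\theta^ry_K$ is. So no $y_k$ is
periodic, and (iv) applies.
\end{proof}

By (\ref{eq:tail}) and Lemma~\ref{lem:K} we have $m\le(2n-3)+(n-1)=3n-4$. This proves
Theorem~\ref{thm:upper}. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{cor:time}:} By \cite[Chapter 9]{Thurston}, the
normal form of $W$ has at most $|W|$ factors and is found in time $O(|W|^2n\log n)$.
Restoring it after a cycling or decycling takes one pass through the factors, in time
$O(|W|n\log n)$. Cycle until $3n-4$ consecutive steps fail to raise inf, then decycle
until $3n-4$ consecutive steps fail to lower sup. Each success lowers $\sup-\inf$, so
there are $O(|W|n)$ steps. By Theorem~\ref{thm:upper} and 2.4, the result realizes both
$\inf([W])$ and $\sup([W])$. The length of a braid in the generators $\bQ^{\pm1}$ is
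$\max(\sup,-\inf,\sup-\inf)$ (see \cite{Charney,BKL}), so the same conjugate minimizes
that length. \qed

\section{{\bf How sharp is the linear bound?}}
\label{sec:ex}

The examples of \cite{BKL}, and the number $2n-3$ in Lemma~\ref{lem:euler}, might
suggest that $M(n)=2n+O(1)$. Theorem~\ref{thm:lower} shows that this is not so. To
prove it we take $\varepsilon=1$ in (\ref{eq:X}), and assemble $P$ from a few standard
pieces.

\subsection{Tokens} Put a {\em left token} and a {\em right token} on two strands, in
that order, and let them travel along a positive braid word. If the two strands which
carry them cross each other, the pair is lost. At any other crossing a token may stay on
its strand. In addition, the left token may jump from the strand moving left to the
strand moving right, and the right token may jump from the strand moving right to the
strand moving left.

Suppose that $\Inv(X)$ is the transitive closure of a set $\Pi$ of pairs. Then
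$\Inv(\sigma_i\backslash X)$ is the transitive closure of the pairs reachable from $\Pi$
through $\sigma_i$. This follows from 2.2, because in a chain of two or more pairs a link
$(i,i+1)$ can be absorbed into a neighboring link, and that is exactly a jump. In this
section a {\em round} is the reflection $w\mapsto n+1-w$ followed by $P$. Thus:
\begin{quote}
$\Inv(X_k)$ is the transitive closure of the set of pairs reachable from $(p,p+1)$ in at
most $k$ rounds.
\end{quote}

We divide the strands into {\em blocks} of consecutive strands. Blocks of one strand are
called {\em spare}. When two adjacent blocks are exchanged by a permutation braid, a pair
inside one of them can travel with it unchanged, and is lost if it makes a jump. So blocks
may be rearranged freely. When the order of all the blocks is reversed, every pair not
inside one block is lost, since the left token can pass only to blocks which started
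further left, and the right token only to blocks which started further right. We follow
each of the two operations below by such a reversal and a rearrangement, so that the tokens
always end in one block.

\subsection{Merging and splitting} Let $S=S_1\cup\dots\cup S_r$ be a finite ordered set.
Call some of its elements {\em upper} and some others {\em lower}, in such a way that
every element lying in more than one $S_j$ is upper or lower.

To {\em merge}, start with adjacent blocks which are copies of $S_1,\dots,S_r$, from left
to right. Sort the strands into the order of $S$ by a permutation braid, and apply a full
twist to the copies of each element. Then move the surplus copies out of the block one at
a time, upper ones to the right and lower ones to the left. They become spare, and one
block $S$ remains.

To {\em split}, start with the block $S$. Bring in spare strands as extra copies, from the
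left for upper elements and from the right for lower ones. Apply a full twist to the copies
of each element. Then sort by a permutation braid into blocks $S_r,\dots,S_1$, from left to
right.

\begin{lemm}\label{lem:ms}
In a merge, a pair in $S_j$ can reach the same pair in $S$. Every pair that it can reach
arises from the following changes, made in order, each of them optional:
\begin{enumerate}
\item[(M1)] the left token moves right to an element of some $S_i$, $i<j$, and the right
token moves left to an element of some $S_i$, $i>j$;
\item[(M2)] the left token moves left from a lower element, and the right token moves right
from an upper element.
\end{enumerate}
In a split, a pair in $S$ can reach its copy in any $S_j$ which contains it. Every pair in
$S_j$ that it can reach arises in the same way from:
\begin{enumerate}
\item[(S1)] the left token moves right to an upper element, and the right token moves left
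to a lower element;
\item[(S2)] the left token moves left from an element of some $S_i$, $i>j$, and the right
token moves right from an element of some $S_i$, $i<j$.
\end{enumerate}
After each change the left token is strictly to the left of the right token in $S$.
\end{lemm}

\begin{proof}
A full twist loses a pair inside it, and lets a single token pass to any of its strands.
This gives the two assertions that a pair can be reached. By symmetry we now consider only
the left token. In both sortings, the strand moving right at a crossing has the smaller block
index. It starts to the left of the other strand and finishes to its right. This gives (M1)
and (S2). A left token on a strand which exits to the right is lost, while one on a strand
which exits to the left may jump off. This gives (M2). The only entering strands onto which
it can jump are those from the left, and this gives (S1).
\end{proof}

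\subsection{The strip} The {\em strip} is the ordered set of $4s+2$ elements
$$b_0<t_0<a_1<c_1<b_1<t_1<a_2<c_2<\dots<a_s<c_s<b_s<t_s .$$
The $t_i$ are upper and the $b_i$ are lower. We cover it by the sets $F_1,G_1,\dots,F_s,G_s$,
in this order, where
$$F_i=\{b_{i-1},t_{i-1},a_i,t_i\},\qquad G_i=\{b_{i-1},c_i,b_i,t_i\}.$$
Number the elements of $G_i$ by $1,2,3,4$ from the left, and those of $F_i$ from the right.
We also write $T_{2i-1}=G_i$ and $T_{2i}=F_{s+1-i}$. Five of the six pairs in $T_k$ are given
a type and a weight:
$$\begin{array}{c|c|c|c|c}
\text{type}&\text{elements}&\text{in }G_i&\text{in }F_i&\text{weight in }T_k\\ \hline
\text{I}&2,3&(c_i,b_i)&(t_{i-1},a_i)&k\\
\text{II}&1,3&(b_{i-1},b_i)&(t_{i-1},t_i)&2s+k\\
\text{III}&1,2&(b_{i-1},c_i)&(a_i,t_i)&4s+k\\
\text{IV}&1,4&(b_{i-1},t_i)&(b_{i-1},t_i)&6s+\min(k,2s+1-k)\\
\text{V}&2,4&(c_i,t_i)&(b_{i-1},a_i)&7s+k
\end{array}$$
The sixth pair has the form $(b_j,t_j)$ and is called {\em forbidden}. The pair common to
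$F_i$ and $G_i$ gets the same weight from both, so the strip has exactly one pair of each
weight $1,\dots,9s$. Let $R$ be the pair of weight $7s$. When splitting the strip we add $R$
to the cover, between the two sets which contain it.

\begin{lemm}\label{lem:strip}
Start with a pair of weight $\omega$ in some $T_k$, merge to form the strip, and split again.
Neither operation leads to a forbidden pair or to a pair of weight greater than $\omega$. The
block $R$ is reached only if $\omega\ge7s$.
\end{lemm}

\begin{proof}
Suppose that the pair starts in $G_i$. Under (M1) the left token can only move from $b_{i-1}$
to $t_{i-1}$ or $a_i$, and the right token only from $t_i$ to $b_i$. So after (M2) the pair
$(v,w)$ is as follows:
$$\begin{array}{c|l|l}
\text{starting type}&\text{position}&\text{weighted pairs in such a position}\\ \hline
\text{I}&v=c_i,\ w=b_i&\text{I of }G_i\\
\text{II}&v\le a_i,\ w=b_i&\text{II of }G_i\\
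\text{III}&v\le a_i,\ w=c_i&\text{III of }G_i\\
\text{IV}&v\le a_i,\ w\ge b_i&\text{II, IV of }G_i;\ \text{II, III of }F_i\\
\text{V}&v=c_i,\ w\ge b_i&\text{I, V of }G_i
\end{array}$$
None of these positions is forbidden. If (S1) changes the pair, then afterwards $v$ is some
$t_j$ or $w$ is some $b_j$. Such a pair is not forbidden, and if weighted it has type I or II.
This could raise the weight only for the starting types I and II. For type I no change is
possible, since $c_i$ and $b_i$ are adjacent. For type II we get $w=b_j$ with $j\le i$, so a
weighted result has type I or II in $G_j$, and its weight is at most $\omega$. The argument for
$F_i$ is the mirror image of this one.

It remains to consider (S2), applied to a pair which is not forbidden. For arrival in $G_j$,
the left token could move only from $b_j$, and $(b_j,t_j)$ is forbidden. The right token could
move only from $t_{j-1}$ or $a_j$. So the only pair which can change is $(b_{j-1},a_j)$, of
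type V, and it becomes a pair of type II, III or IV. Arrival in $F_j$ is symmetric. For arrival
in $R=(b_{j-1},t_j)$ we need $v\in\{b_{j-1},c_j,b_j\}$ and $w\in\{t_{j-1},a_j,t_j\}$. So the
pair was $R$ itself or had type V.
\end{proof}

The next lemma advances all the weights by one.

\begin{lemm}\label{lem:reset}
There is a positive braid, using $4s+3$ spare strands, which turns a reflected strip into a
strip and has the following property. Start at the pair of weight $1$ and, $j$ times over,
reflect and apply this braid, where $j<9s$. Then the pair of weight $j+1$ can be reached, but
no pair of greater weight and no forbidden pair.
\end{lemm}

\begin{proof}
Apply the mirror image of the split of the strip. This yields $R$ and reflected copies of
$T_1,\dots,T_{2s}$. For $k<2s$ the reflected $T_k$ is numbered in the direction required of
$T_{k+1}$, and we use it as the new $T_{k+1}$. This raises its weights by at most one, and by
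exactly one except in type IV with $k\ge s$.

The reflected $T_{2s}$ is numbered from the left. Split it along the cover
$\{1,2\},\{2,3\},\{1,3\},\{4\}$, with all elements upper. By Lemma~\ref{lem:ms}, its pair of
type I reaches only the block $\{2,3\}$, and its pair of type II only $\{2,3\}$ and $\{1,3\}$.
Denote the blocks $\{2,3\},\{1,3\},\{1,2\}$ and $R$ by $R_2,R_4,R_6$ and $R_7$. Then $R_i$ is
reached from the pair of weight $is$, and from no pair of smaller weight.

Now merge $R_6,R_4,R_7,R_2$ into a new $T_1$, as the sets $\{1,4\}$, $\{1,2\}$, $\{2,4\}$,
$\{1,3\}$ in this order, with all elements lower. By Lemma~\ref{lem:ms} the left token never
reaches $3$. Moreover $R_6$ can lead only to types II--IV, $R_4$ only to type III, and $R_2$
only to types I and II. So $R_i$ leads to weight $is+1$ and to nothing heavier.

Finally merge the new $T_1,\dots,T_{2s}$ into a strip. The two splits use $4s$ and $3$ spare
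strands, which are all returned. The stated property follows by induction from Lemmas
\ref{lem:ms} and \ref{lem:strip}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:lower}:} Arrange the $n$ strands as $L$ strips followed
by spare strands, of which there are at least $4s+3$. A round begins by reflecting everything.
Let $P$ first restore the order of the blocks, so that each strip has been reflected in place.
Let it then apply the braid of Lemma~\ref{lem:reset} to the last strip, and move the result to
the front. Since $L$ is odd, a strip which starts at the front is in its reflected state when
it is treated, in the $L$-th round.

Let $(p,p+1)$ be the pair $(c_1,b_1)$ of weight $1$ in the first strip. The tokens are in the
first strip after $k$ rounds only when $L$ divides $k$. By Lemma~\ref{lem:reset}, its pair
$(b_0,a_1)$ of weight $9s$ is reached for the first time after $m=(9s-1)L$ rounds. It is not in
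the transitive closure of the pairs reached earlier, because $t_0$ is the only element between
$b_0$ and $a_1$, and $(b_0,t_0)$ is forbidden. Thus $X_m\ne X_{m-1}$, and $M(n)\ge m$ by
Lemma~\ref{lem:red}. For the last assertion, take $s=\lfloor\sqrt n\rfloor$ and $L$ as large as
possible. \qed

\section{{\bf The exact bound}}
\label{sec:open}

Theorems \ref{thm:upper} and \ref{thm:lower} fix the order of growth of $M(n)$, but they leave
the leading coefficient between $9/4$ and $3$. One possible loss is that the proof of
Theorem~\ref{thm:upper} estimates $K$ and $m-K$ separately. We know of no example in which $K$
is close to $n$ while $m-K$ is close to $2n$.

\begin{que}
Is $M(n)=\frac94n+o(n)$?
\end{que}

The construction in \S\ref{sec:ex} depends on the reflection, and the braids that it produces
through Lemma~\ref{lem:red} have infimum $0$. We do not know whether a braid of odd infimum can
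need more than $2n$ cyclings.

\end{document}
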